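\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Upper bounds for quasi-unbiased Hadamard matrices and
Type~II weakly unbiased Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Araya, Harada and Suda showed that at most $(n^2-3n+8)/6$ Hadamard matrices
of order $n$ are mutually quasi-unbiased with parameters $(l,a)$, $l\ge4$.
We prove the bound $\max\{l(3l-5)/2,\ (n-1)/(\sqrt l-1)\}$ for all $n$ and
$l\ge 4$. It improves their bound whenever their linear programming bound
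does not apply, and it is attained for infinitely many parameters.
The first term comes from the size of a tight spherical $7$-design.
For matrices arising from linear or $\ZZ_4$-linear codes, we deduce
the bound $n^{4/3}$ for all parameters.
We also lower their bound for Type~II weakly unbiased Hadamard matrices from
order $n^4$ to order $n^2$, and to order $n$ unless the parameters satisfy
special arithmetic conditions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Hadamard matrices $H,K$ of order $n$ are called {\em quasi-unbiased} with
parameters $(l,a)$ when all entries of $HK^T$ lie in $\{0,\pm\sqrt a\}$ and
$l=n^2/a$. Here $\sqrt a$ is an even integer and $k=\sqrt l$ is an
integer~\cite[Proposition~4.1]{AHS}. The case $l=n$ is that of unbiased
Hadamard matrices. The case $l=1$ is trivial, and we assume that $l\ge4$.
For a set of $f$ mutually quasi-unbiased Hadamard matrices,
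Araya, Harada and Suda~\cite[Theorem~5.4]{AHS} obtained the absolute bound and
the linear programming bound
\begin{align}
f&\le \frac{n^2-3n+8}{6},\label{eq:abs}\\
f&\le \frac{n^2-a}{3n-a-2}\quad\text{if } a<3n-2.\label{eq:LP}
\end{align}
Similar bounds for weighing matrices are given in~\cite{BKR} and~\cite{KS}.
Nozaki and Suda~\cite{NS} settled the case of weighing matrices of weight $4$
by means of root lattices. Semidefinite programming has since given better
numerical bounds for individual small parameters (see~\cite{KSY}
and~\cite{AHKSY}).

Our main result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:main}
f\le\max\left\{\frac{l(3l-5)}{2},\ \frac{n-1}{\sqrt l-1}\right\}
\end{equation}
with no condition on $n$ and $l\ge4$.
This is smaller than~\eqref{eq:abs} in the whole range $a\ge3n$,
where~\eqref{eq:LP} gives nothing. The first term gains a factor of about
$(a/3n)^2$, and the second term is attained for infinitely many parameters.
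We derive~\eqref{eq:main} from a theorem on unions of orthonormal bases, in
which the first term is larger by one and the equality case is described by
tight spherical $7$-designs (Theorem~\ref{thm:system}).

The closest model for~\eqref{eq:main} is a theorem of Balla~\cite{Balla},
which extends a bound of Yu~\cite{Yu}. It says that $\RR^n$ contains at most
$\max\{\binom{1/\gamma^2-1}{2},2n\}$ equiangular lines with angle
$\arccos\gamma$. Balla projects symmetric matrices onto the span of the
matrices $xx^T$, and our Lemma~\ref{lem:id} is a cubic version of this idea.
We apply it at a maximum point of a quartic form, a device familiar from
orthogonal tensor decomposition~\cite{AGHKT}.

The paper is arranged in the following way.
Section~\ref{sec:pre} fixes notation.
In Section~\ref{sec:B}, we prove the theorem on orthonormal bases.
In Section~\ref{sec:Q}, we deduce~\eqref{eq:main} and give sets attaining it.
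There we also show that $f\le n^{4/3}$ for all parameters when the matrices
come from a linear or $\ZZ_4$-linear code (Theorem~\ref{thm:linear}).
In Section~\ref{sec:II}, we replace the bound of order $n^4$ for Type~II weakly
unbiased Hadamard matrices in~\cite[Theorem~8.6]{AHS} by $\binom n2+1$, and in
many cases by a linear bound (Theorem~\ref{thm:II}).
We do not decide whether $f=O(n)$ holds for all parameters
(see Remark~\ref{rem:open}). No computer calculation is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

\subsection{Unions of orthonormal bases}

Let $k\ge2$ be an integer and put $l=k^2$.
A {\em $k$-system of $f$ bases} is a union $X=X_1\cup\cdots\cup X_f$ of
orthonormal bases of $\RR^n$ such that $\ip xy\in\{0,\pm1/k\}$ whenever
$x\in X_i$, $y\in X_j$ and $i\ne j$.
The rows of $f$ mutually quasi-unbiased Hadamard matrices with parameters
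$(l,a)$, divided by $\sqrt n$, form such a system, in which every coordinate is
$\pm1/\sqrt n$. Likewise, $f-1$ mutually unbiased weighing matrices of weight
$l$ give, together with the standard basis, a $k$-system of $f$
bases~\cite{NS}. For $v\in\RR^n$ and $x,y\in X$, we have
\begin{equation}\label{eq:basic}
\sum_{z\in X}\ip vz z=fv,\qquad
\ip xy^3=\frac1l\ip xy+\frac{l-1}{l}\delta_{xy}.
\end{equation}

\subsection{Homogeneous polynomials}

We identify $v\in\RR^n$ with the linear form $\ip v\cdot$.
The space $S^d$ of forms of degree $d$ carries the inner product determined by
$\ip p{v^d}=p(v)$. The monomials in an orthonormal basis $e_1,\ldots,e_n$ are
mutually orthogonal, and
$\|e_1^{d_1}\cdots e_n^{d_n}\|^2=d_1!\cdots d_n!/d!$.
Hence, if $u$ is a unit vector, $v\perp u$, and $C\in S^2$ is a polynomial in
vectors of $u^\perp$, then
\[
\|u^2v\|^2=\|v\|^2/3,\qquad \|uC\|^2=\|C\|^2/3 .
\]
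We also use $\ip B{vC}=\frac13\ip{\partial_vB}{C}$ for $B\in S^3$ and
$C\in S^2$, where $\partial_v$ is the directional derivative.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for unions of orthonormal bases}\label{sec:B}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:system}
Let $k\ge3$, and let $X$ be a $k$-system of $f$ bases of $\RR^n$ with
$f\ge(l-1)(3l-2)/2$. Then one of the following holds.
\begin{enumerate}[\rm (i)]
\item $f\le(n-1)/(k-1)$.
\item $f=(l-1)(3l-2)/2$, and $\RR^n$ is an orthogonal sum of subspaces of
dimension $3l-4$ whose union contains $X$. For each such subspace $U$,
\[
|X\cap U|=\binom{3l-2}{3},\qquad
\sum_{x\in X}\ip xv^4=\frac32(l-1)\|v\|^4\quad(v\in U).
\]
\end{enumerate}
\end{theorem}

Let $X$ be as in the theorem, and set
\[
\lambda=\frac{f+l-1}{l},\qquad \theta=\frac{l-1}{\lambda},\qquad
h=\frac f\lambda=l-\theta .
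\]
The hypothesis on $f$ says that $\theta\le2/3$, and $\theta=2/3$ exactly when
$f=(l-1)(3l-2)/2$.

\subsection{An inequality for a quartic form}

Let $P$ be the orthogonal projection of $S^3$ onto the span of
$\{x^3\mid x\in X\}$. Define $L:S^3\to\RR^n$ by
$Lp=\lambda^{-1}\sum_{x\in X}p(x)x$.
Note that $\ip{Lp}v$ depends only on the product $pv$.

\begin{lemma}\label{lem:id}
We have $L(y^3)=y$ for $y\in X$. For all $p,q\in S^3$,
\begin{equation}\label{eq:id}
\frac l\lambda\sum_{x\in X}p(x)q(x)=\ip{Lp}{Lq}+\theta\ip{Pp}q .
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is immediate from~\eqref{eq:basic}.
Neither side of~\eqref{eq:id} changes when $p$ is replaced by $Pp$, so we may
assume that $p=y^3$ with $y\in X$. By~\eqref{eq:basic}, both sides are then
equal to $\ip y{Lq}+\theta q(y)$.
\end{proof}

The left side of~\eqref{eq:id} depends only on the product $pq$.
We exploit this by factoring one sextic form in different ways.

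Let $\mu$ be the maximum of $F(v)=\lambda^{-1}\sum_{x\in X}\ip xv^4$ on the
unit sphere, and let $u$ be any point at which it is attained.
Since $F=1$ on $X$, we have $\mu\ge1$. Since $u$ is a critical point,
$L(u^3)=\mu u$. The operator
\[
M:v\mapsto L(u^2v)=\lambda^{-1}\sum_{x\in X}\ip ux^2\ip vx x
\]
is positive semidefinite and $Mu=\mu u$. Choose an orthonormal basis
$v_1,\ldots,v_{n-1}$ of $u^\perp$ with $Mv_i=\sigma_iv_i$.
As $F(u\cos t+v_i\sin t)=\mu+(6\sigma_i-2\mu)t^2+O(t^3)$, we obtain
\begin{equation}\label{eq:hess}
0\le\sigma_i\le\mu/3 .
\end{equation}

Put $A=\lambda^{-1}\sum_{x\in X}\ip ux x^3$. Then $\ip Ap=\ip{Lp}u$ for
$p\in S^3$, and
\[
PA=A,\qquad A(y)=\ip uy\ \ (y\in X),\qquad LA=hu,\qquad \|A\|^2=h .
\]
From $\ip A{u^3}=\mu$, $\ip A{u^2v_i}=0$ and
$\ip A{uv_iv_j}=\sigma_i\delta_{ij}$, we get
\begin{equation}\label{eq:A}
A=\mu u^3+3\sum_i\sigma_iuv_i^2+B,
\end{equation}
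where $B$ is a cubic form in $v_1,\ldots,v_{n-1}$.
Let $C_i=\frac13\partial_{v_i}B$ and $r_i=\|C_i\|^2$. Then $B=\sum_iv_iC_i$ and
$\ip B{v_iC_i}=r_i$. Set
\[
s=\sum_i\sigma_i^2,\quad r=\sum_ir_i=\|B\|^2,\quad
\Delta=h-\mu^2,\quad \rho=1-\|Pu^3\|^2\ge0 .
\]
Taking norms in~\eqref{eq:A} gives $\Delta=3s+r\ge0$.

\begin{lemma}\label{lem:key}
Let $W=\sum_i(\mu-\sigma_i)(3\sigma_i^2+r_i)$. Then
\begin{equation}\label{eq:key}
(W+\theta\mu\rho)^2\le
\theta\Delta\Big(l(\mu-1)+\frac23\Delta+\theta\rho-\frac r9\Big).
\end{equation}
Moreover, $\sigma_i(\mu-\sigma_i)\le5/12$ for each $i$.
\end{lemma}
\begin{proof}
Put $p_i=u^2v_i$ and $q_i=3\sigma_ip_i+uC_i$.
By~\eqref{eq:A}, $\sum_ip_iq_i=u^3R$, where $R=A-\mu u^3$. We have
\[
\ip{Lu^3}{LR}=\mu\ip AR=\mu\Delta,\qquad \ip{Pu^3}R=\mu\rho .
\]
Also $Lp_i=\sigma_iv_i$ and $\ip{L(uC_i)}{v_i}=\ip A{v_iC_i}=r_i$, so that
$\ip{Lp_i}{Lq_i}=\sigma_i(3\sigma_i^2+r_i)$.
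Applying~\eqref{eq:id} to both sides of $u^3R=\sum_ip_iq_i$ yields
\begin{equation}\label{eq:W}
W+\theta\mu\rho=\theta\sum_i\ip{Pp_i}{q_i}.
\end{equation}

Let $S=\theta\sum_i\|Pp_i\|^2$. The form $(u^3)^2+\sum_ip_i^2$ agrees with
$u^4$ on the unit sphere. Hence,~\eqref{eq:id} gives
$l\mu=\mu^2+\theta(1-\rho)+s+S$. Since $l-\theta=h$ and
$\Delta-s=\frac23\Delta+\frac r3$, this reads
\[
S=S_0+\frac r3,\qquad\text{where } S_0=l(\mu-1)+\frac23\Delta+\theta\rho .
\]
Furthermore, $\sum_i\|q_i\|^2=3s+\frac r3=\Delta-\frac23r$.
By the Cauchy--Schwarz inequality and $S_0\ge\frac23\Delta$, the square
of~\eqref{eq:W} is at most
\[
\theta\Big(S_0+\frac r3\Big)\Big(\Delta-\frac{2r}3\Big)
\le\theta\Big(S_0\Delta-\frac{r\Delta}9\Big).
\]
This proves~\eqref{eq:key}.

Next, applying~\eqref{eq:id} to $u^3\cdot uv_i^2=p_i^2$ gives
\[
\sigma_i(\mu-\sigma_i)=\theta\big(\|Pp_i\|^2-\ip{Pu^3}{uv_i^2}\big).
\]
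Since $u^3\perp uv_i^2$ and $2P-I$ is an isometry,
$|\ip{Pu^3}{uv_i^2}|=\frac12|\ip{(2P-I)u^3}{uv_i^2}|\le\frac1{2\sqrt3}$.
The last assertion follows from $\theta\le\frac23$ and
$\frac13+\frac1{2\sqrt3}<\frac58$.
\end{proof}

\subsection{The case $\mu=1$}

\begin{lemma}\label{lem:one}
If $\mu=1$, then {\rm (ii)} of Theorem~\ref{thm:system} holds.
\end{lemma}
\begin{proof}
Any $x\in X$ may be taken as $u$. Then $\rho=0$ and $\Delta=h-1>0$.
By~\eqref{eq:hess} and~\eqref{eq:key},
\[
\frac49\Delta^2\le W^2\le\theta\Delta\Big(\frac23\Delta-\frac r9\Big)
\le\frac49\Delta^2 .
\]
Hence, $\theta=2/3$, $r=0$ and $\sigma_i\in\{0,1/3\}$ for all $i$.
From $3s=\Delta=l-5/3$, exactly $3l-5$ of the $\sigma_i$ are nonzero.
Thus, the image $U_x$ of $M$ has dimension $3l-4$. By the definition of $M$,
it is spanned by the vectors of $X$ which are not orthogonal to $x$.
Let $Q_x(v)$ be the squared norm of the projection of $v$ onto $U_x$.
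Then~\eqref{eq:A} becomes
\begin{equation}\label{eq:Q}
\lambda^{-1}\sum_{z\in X}\ip xz\ip zv^3=\ip xv Q_x(v)\qquad(v\in\RR^n).
\end{equation}
Suppose that $y\in X$ and $\ip xy\ne0$, so that $y\in U_x$.
Differentiating~\eqref{eq:Q} in the direction $y$ gives
\[
3\lambda^{-1}\sum_{z\in X}\ip xz\ip yz\ip zv^2
=\ip xyQ_x(v)+2\ip xv\ip yv .
\]
By symmetry, $Q_x=Q_y$, that is, $U_x=U_y$.

Therefore, each connected component of the nonorthogonality graph on $X$ spans
a subspace $U$ of dimension $3l-4$, and $U_x=U$ for all its vertices $x$.
These subspaces are mutually orthogonal and span $\RR^n$.
Each $X_j$ contains a basis of $U$, so that
$|X\cap U|=f(3l-4)=\binom{3l-2}3$.
Finally, write $v\in U$ as $\sum_{x\in X\cap U}c_xx$.
Multiplying~\eqref{eq:Q} by $c_x$ and summing, we get $F(v)=\|v\|^4$.
Since $\lambda=\frac32(l-1)$, the result follows.
\end{proof}

\subsection{The case $\mu>1$}

We first show that $\mu$ is close to $k$.

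\begin{lemma}\label{lem:gap}
If $\mu>1$, then $\mu>k-\frac12$ and $\Delta<\theta k$.
\end{lemma}
\begin{proof}
Let $\sigma=\max_i\sigma_i$. Since $W\ge(\mu-\sigma)\Delta$ and
$2\mu(\mu-\sigma)\ge\frac43>\theta$, the left side of~\eqref{eq:key} is at least
$(\mu-\sigma)^2\Delta^2+\theta^2\Delta\rho$. Hence,
\[
\Big((\mu-\sigma)^2-\frac23\theta\Big)\Delta\le\theta l(\mu-1),
\]
which is also true when $\Delta=0$.
By~\eqref{eq:hess}, $(\mu-\sigma)^2\ge\frac49\mu^2$ and
$\sigma^2\le\frac12\sigma(\mu-\sigma)$. The latter and Lemma~\ref{lem:key} give
$(\mu-\sigma)^2\ge\mu^2-\frac52\sigma(\mu-\sigma)\ge\mu^2-\frac{25}{24}$.
As $\frac23\theta\le\frac49$ and $\frac{25}{24}+\frac49<\frac32$, we obtain
\begin{equation}\label{eq:two}
(\mu+1)\Delta\le\frac32l,\qquad
\Big(\mu^2-\frac32\Big)\Delta\le\theta l(\mu-1).
\end{equation}

Note that $\Delta\ge l-\frac23-\mu^2$, and that
$G_c(t)=(t+c)(l-\frac23-t^2)$ is concave on $t\ge0$ for $c\ge0$.
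Since $l\ge9$, both $G_1(1)=2(l-\frac53)$ and
$G_1(\frac{11}6)=\frac{17}6(l-\frac{145}{36})$ exceed $\frac32l$.
The first inequality of~\eqref{eq:two} thus shows that $\mu>\frac{11}6$.
It follows that $(\mu-1)(\mu+\frac25)\le\mu^2-\frac32$, and the second
inequality gives $G_{2/5}(\mu)\le\frac23l$. For $k\ge3$, however, both
\[
G_{2/5}\Big(\frac{11}6\Big)=\frac{67}{30}\Big(l-\frac{145}{36}\Big)
\quad\text{and}\quad
G_{2/5}\Big(k-\frac12\Big)=\Big(k-\frac1{10}\Big)\Big(k-\frac{11}{12}\Big)
\]
exceed $\frac23l$. Hence, $\mu>k-\frac12$. In particular $\mu>2$, so that
$(\mu-1)(\mu+\frac12)\le\mu^2-\frac32$.
By~\eqref{eq:two}, $\Delta\le\theta l/(\mu+\frac12)<\theta k$.
\end{proof}

We now round a multiple of $u$ to a vector with integer coordinates in many of
the bases.

\begin{lemma}\label{lem:round}
Suppose that $\mu>1$. After changing the signs of some vectors of $X$, there is
a vector $w$ which is a sum of $k$ distinct vectors of $X_j$ for more than
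$k^3/(k-1)$ indices $j$.
\end{lemma}
\begin{proof}
Put $\kappa=h/\mu$, so that $\kappa^2=h+\Delta+\Delta^2/\mu^2$.
By Lemma~\ref{lem:gap},
$\Delta^2/\mu^2<\theta\cdot\frac23\cdot(\frac65)^2<\theta$.
Hence, $l-\frac23\le\kappa^2<l+\frac23k$ and
\begin{equation}\label{eq:kappa}
\kappa^2-h<\frac23(k+1),\qquad k-\frac18<\kappa<k+\frac13 .
\end{equation}
Choose the signs so that $\xi_x=\sqrt\kappa\,\ip ux\ge0$ for all $x\in X$.
Then $\sum_{x\in X_j}\xi_x^2=\kappa$ for each $j$.
Let $\phi(t)=t(1-t)^2$. The form $p=u^3-A/\kappa$ satisfies $Lp=0$,
$\|p\|^2=1-h/\kappa^2$ and $\kappa^3p(x)^2=\phi(\xi_x^2)$ for $x\in X$.
By~\eqref{eq:id} and~\eqref{eq:kappa},
\[
\sum_{x\in X}\phi(\xi_x^2)\le\frac{l-1}l\,\kappa(\kappa^2-h)
<\frac{l-1}{l}\cdot\frac23\Big(k+\frac13\Big)(k+1).
\]
Let $\eta=\frac5{18k}$, and call $j$ {\em good} if
$\sum_{x\in X_j}\phi(\xi_x^2)<\eta$. The number of good indices exceeds
\[
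(l-1)\Big(\frac32k^2-1-\frac{12}5\Big(k+\frac43+\frac1{3k}\Big)\Big)
\ge\frac{11}6(l-1)>\frac{k^3}{k-1}.
\]
Here the second factor on the left increases with $k$ and is $\frac{11}6$ at
$k=3$, and $(1-k^{-2})(1-k^{-1})\ge\frac{16}{27}>\frac6{11}$.

For a good $j$, set $Y_j=\{x\in X_j\mid\xi_x>\frac12\}$ and
$w_j=\sum_{x\in Y_j}x$. We have $\xi_x^2\le\frac{16}9\phi(\xi_x^2)$ for
$x\in X_j\setminus Y_j$, and $(\xi_x-1)^2\le\frac{16}9\phi(\xi_x^2)$ for
$x\in Y_j$. Thus,
\begin{equation}\label{eq:close}
\|\sqrt\kappa\,u-w_j\|^2<\frac{16}9\eta<\frac1{2k}.
\end{equation}

We claim that $|Y_j|=k$. Suppose that $|Y_j|\le k-1$.
Since $(t-1)^2\le\phi(t)$ for $t\ge1$, the Cauchy--Schwarz inequality gives
\[
\kappa\le|Y_j|+\sqrt{|Y_j|\eta}+\frac{16}9\eta<k-1+0.53+0.17,
\]
contrary to~\eqref{eq:kappa}.
Suppose that $|Y_j|\ge k+1$. Since $\phi\ge\frac18>\eta$ on
$[\frac14,\frac12]$, we have $\xi_x^2>\frac12$ on $Y_j$.
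Let $t_0=(k+\frac13)/(k+1)\ge\frac56$. Then $\phi'(t_0)<0$, and for
$t\ge\frac12$,
\[
\phi(t)-\phi(t_0)-\phi'(t_0)(t-t_0)=(t-t_0)^2(t+2t_0-2)\ge0 .
\]
Sum this over $t=\xi_x^2$ for $k+1$ vectors $x\in Y_j$. These values add up to
at most $\kappa<(k+1)t_0$, and we obtain
\[
\eta>(k+1)\phi(t_0)=\frac{4(k+\frac13)}{9(k+1)^2}\ge\frac5{18k}.
\]
This contradiction proves the claim.

If $i$ and $j$ are good, then $\|w_i-w_j\|^2=2k-2\ip{w_i}{w_j}$ is an integer
multiple of $2/k$. By~\eqref{eq:close}, it is less than $2/k$.
Hence, $w_i=w_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By Lemma~\ref{lem:one}, we may assume that $\mu>1$. Let $w$ be as in
Lemma~\ref{lem:round}, so that $\|w\|^2=k$. Let $J$ be the set of indices $j$
for which $w=\sum_{x\in Y_j}x$, where $Y_j$ consists of $k$ vectors of $X_j$,
taken with suitable signs. For $j\in J$, let $V_j$ be the orthogonal complement
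of $w$ in the span of $Y_j$. It has dimension $k-1$ and is spanned by the
vectors $x-w/k$ $(x\in Y_j)$.

Let $i,j\in J$ be distinct. The $k^2$ inner products between $Y_i$ and $Y_j$
add up to $k$, so each of them is $1/k$. Hence, $\ip{x-w/k}{y-w/k}=0$ for
$x\in Y_i$ and $y\in Y_j$, that is, $V_i\perp V_j$.

Suppose that $i\notin J$ and $y\in X_i$. Then $m=k|\ip yw|$ is an integer with
$0\le m\le k$. For $j\in J$, at least $m$ vectors of $Y_j$ are not orthogonal
to $y$. The projection of $y$ onto $V_j$ thus has squared norm at least
\[
\frac m{k^2}-\frac{m^2}{k^3}=\frac{m(k-m)}{k^3}.
\]
Since $|J|>k^3/(k-1)$ and $\|y\|=1$, we must have $m=0$ or $m=k$.
So all coordinates of $w$ in the basis $X_i$ are $0$ or $\pm1$, which means
that $i\in J$, a contradiction. Therefore, $V_1,\ldots,V_f$ are mutually
orthogonal subspaces of $w^\perp$, and $f(k-1)\le n-1$.
\end{proof}

\begin{corollary}\label{cor:weighing}
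For $k\ge3$, the number of mutually unbiased weighing matrices of order $n$ and
weight $l=k^2$ is at most $\max\{l(3l-5)/2,\ (n-k)/(k-1)\}$.
\end{corollary}

\begin{remark}
The same bound for $k=2$ follows from~\cite{NS}. For $k=3$, the first term is
$99$. This is the linear programming bound at $n=23$. The numerical bounds
in~\cite{AHKSY} are smaller than $99$ for $24\le n\le30$.
\end{remark}

\begin{remark}\label{rem:tight}
In case (ii) of Theorem~\ref{thm:system}, the set $\pm(X\cap U)$ attains the
absolute bound for antipodal sets of degree $4$, so it is a tight spherical
$7$-design~\cite{DGS}. Conversely, suppose that a tight $7$-design in
$\RR^{3l-4}$ splits into cross-polytopes. Then direct sums give $k$-systems of
$(l-1)(3l-2)/2$ bases whenever $3l-4$ divides $n$. Thus, the threshold in the
theorem can be lowered for a given $k$ if and only if no such design exists.
For $k=2$, the roots of $E_8$ are an example~\cite{NS}.
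\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasi-unbiased Hadamard matrices}\label{sec:Q}

In this section, $f_{max}(n,l)$ denotes the largest number of mutually
quasi-unbiased Hadamard matrices of order $n$ with parameters $(l,n^2/l)$.

\subsection{Upper bounds}

We begin with $l=4$, where we use root systems as in~\cite{NS}.

\begin{proposition}\label{prop:four}
We have $f_{max}(n,4)\le\max\{8,n/2\}$. If $n\ge16$ and there is a Hadamard
matrix of order $n/2$, then $f_{max}(n,4)=n/2$.
\end{proposition}
\begin{proof}
Let $X$ be the $2$-system given by $f$ such matrices. The set $\sqrt2X$
generates a root lattice of rank $n$. Fix $x\in\sqrt2X$, and let $c$ be the
Coxeter number of the irreducible component containing $x$.
Then $c\le\max\{30,2n-2\}$, and exactly $2c-4$ roots $y$ satisfy
$\ip xy=1$~\cite[Chap.~VI, \S1.11]{Bou}. These roots fall into $c-2$ pairs
$\{y,x-y\}$. The first coordinates of $x$, $y$ and $x-y$ cannot have the same
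nonzero absolute value. Hence, each pair has at most one member in
$\pm\sqrt2X$. Since $4(f-1)$ vectors of $\pm\sqrt2X$ have inner product $1$
with $x$, we get $4(f-1)\le c-2$. This is the upper bound.

Let $K$ be a Hadamard matrix of order $n/2$, and let $Z$ be the permutation
matrix of a cycle of length $n/2$. Then the matrices
\[
H_i=\begin{pmatrix}K&Z^iK\\K&-Z^iK\end{pmatrix}\quad(1\le i\le n/2)
\quad\text{satisfy}\quad
H_iH_j^T=\frac n2\begin{pmatrix}I+Z^{i-j}&I-Z^{i-j}\\
I-Z^{i-j}&I+Z^{i-j}\end{pmatrix}.
\]
So they are mutually quasi-unbiased Hadamard matrices with $l=4$.
\end{proof}

Thus, $f_{max}(n,4)=8,12,16,20,24$ for $n=16,24,32,40,48$, respectively.
These five values are left open in~\cite[Table~1]{AHS}.

\begin{theorem}\label{thm:main}
For every order $n$ and every $l=k^2\ge4$,
\[
f_{max}(n,l)\le\max\left\{\frac{l(3l-5)}2,\ \frac{n-1}{k-1}\right\}.
\]
\end{theorem}
\begin{proof}
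By Proposition~\ref{prop:four}, we may assume that $k\ge3$.
Since $l(3l-5)/2=(l-1)(3l-2)/2-1$, it is enough to exclude case (ii) of
Theorem~\ref{thm:system}. In that case, let $v$ be the projection of
$(1,0,\ldots,0)$ onto $U$, and put $d=3l-4$.
Then $\ip xv^2=1/n$ for all $x\in X\cap U$. Hence, $\|v\|^2=d/n$ and
$\sum_{x\in X}\ip xv^4=fd/n^2$. It follows that $f=\frac32(l-1)d$, that is,
$3l-2=3(3l-4)$. This is impossible.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $a=n^2/l$. If $a\ge3n$, then $f_{max}(n,l)\le n(n-5)/6$.
If $a\ge\sqrt{3/2}\,n^{3/2}$, then $f_{max}(n,l)\le n-1$.
\end{corollary}
\begin{proof}
In the first case $4\le l\le n/3$, and in the second case $\frac32l^2\le n$.
Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The right side of~\eqref{eq:LP} is smaller than that of~\eqref{eq:abs} when
$3n-a>8$. Since $3n-a=\sqrt a(3k-\sqrt a)$ and $\sqrt a\ge k$ is even, the
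range $0<3n-a\le8$ consists of $(n,l)=(4,4),(8,4),(24,9)$. There the two bounds
coincide. So Theorem~\ref{thm:main} and~\eqref{eq:LP} together
supersede~\eqref{eq:abs}.
\end{remark}

\subsection{Sets attaining the bound}

The following construction places a Hadamard matrix on each block of a
resolvable design, as in~\cite{WB} and~\cite{KS}. Bent functions ensure that
the entries remain $\pm1$.

\begin{proposition}\label{prop:sharp}
Let $k=4^t$ with $t\ge1$, and let $n=k^m$ with $m\ge6$.
Then $f_{max}(n,k^2)=(n-1)/(k-1)$.
\end{proposition}
\begin{proof}
Since $(n-1)/(k-1)>k^5>\frac32k^4$, Theorem~\ref{thm:main} gives the upper
bound. Let $\chi_v$ $(v\in\FF_k^m)$ be the rows of the character table of the
additive group $\FF_k^m$. Let $U_1,\ldots,U_f$ be the one-dimensional subspaces
of $\FF_k^m$, so that $f=(n-1)/(k-1)$. Choose a bent function $b_i$ on
$U_i\cong\FF_2^{2t}$. Let $H_i$ be the matrix with rows
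\[
\frac1{\sqrt k}\sum_{v\in U_i}(-1)^{b_i(v)}\psi(v)\chi_{c+v},
\]
where $\psi$ runs over the characters of $U_i$ and $c$ over coset
representatives of $U_i$. The entries are $\pm1$ because $b_i$ is bent.
Distinct rows of $H_i$ are orthogonal, by the orthogonality of characters.
For $i\ne j$, a coset of $U_i$ meets a coset of $U_j$ in at most one point.
Hence, the entries of $H_iH_j^T$ are $0$ or $\pm n/k$.
\end{proof}

\subsection{Linear codes and $\ZZ_4$-codes}

Replace $1,-1$ by $0,1$ in the rows of $f$ mutually quasi-unbiased Hadamard
matrices and their negatives. The result is a self-complementary binary code
with $2fn$ codewords~\cite[Theorem~5.1]{AHS}. The codes used in~\cite{HS},
\cite{NS} and~\cite[Section~5.3]{AHS} are linear, or are Gray images of linear
$\ZZ_4$-codes. For such codes, the exponent $2$ in~\eqref{eq:abs} can be lowered
for all parameters. We combine Theorem~\ref{thm:main} with a divisibility
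argument in the spirit of Ward's bound~\cite{Ward}.

\begin{theorem}\label{thm:linear}
Suppose that the code of $f$ mutually quasi-unbiased Hadamard matrices of order
$n$ with parameters $(l,a)$, $l\ge4$, is linear or is the Gray image of a
linear $\ZZ_4$-code. Then $f$ divides $a$, and $f\le n^{4/3}$.
\end{theorem}
\begin{proof}
Let $G$ be the additive group of the linear code, binary or over $\ZZ_4$.
Since $|G|=2fn$ is a power of $2$, so are $f$, $n$ and $l$.
For $c\in G$, let $z(c)$ be $n$ minus twice the weight of the corresponding
binary word. In the two cases, $z(c)$ equals $\sum_j(-1)^{c_j}$ and
$\sum_j(i^{c_j}+i^{-c_j})$, respectively, where $i=\sqrt{-1}$.
Thus, $z^3-az$ is an integral combination of characters of $G$.

Let $c_0\in G$ correspond to the all-one vector. Then $z^3-az$ takes the values
$n(n^2-a)$ at $0$ and $-n(n^2-a)$ at $c_0$, and it vanishes elsewhere.
So a character $\chi$ with $\chi(c_0)=-1$ has coefficient
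$(n^2-a)/f=a(l-1)/f$. Since $l-1$ is odd, $f$ divides $a$.

By Theorem~\ref{thm:main}, $f<n$ or $f<\frac32l^2$. In the latter case
$f\le l^2$, because both are powers of $2$. Hence, $f^3\le a^2l^2=n^4$.
\end{proof}

\begin{remark}\label{rem:open}
We know of no sets with $f/n$ unbounded, and we have not been able to prove
that $f=O(n)$ in general. For arbitrary codes, Theorem~\ref{thm:main} is still
quadratic in $n$ when $a/n$ is bounded. At $a=3n$, it improves~\eqref{eq:abs}
only in the linear term. We do not claim that its first term is optimal for
Hadamard matrices. Remark~\ref{rem:tight} shows what is needed to lower the
corresponding term for general $k$-systems.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Type~II weakly unbiased Hadamard matrices}\label{sec:II}

In this section, $a$ and $b$ are multiples of $4$ with $0<a<b$.
Hadamard matrices $H,K$ are {\em Type~II weakly unbiased} with
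$\sigma(H,K)=\{a,b\}$ when the set of absolute values of the entries of $HK^T$
is $\{a,b\}$. The absolute bound in~\cite[Theorem~8.6]{AHS} for such matrices is
\[
f\le\frac{n^4-10n^3+55n^2-110n+184}{120}.
\]
Since $HK^T$ has no zero entry, the modular rank method of Frankl and
Wilson~\cite{FW} can be applied with polynomials of degree at most two.
Part (iv) below is Delsarte's inequality~\cite{D} of degree four.

\begin{theorem}\label{thm:II}
Suppose that $H_1,\ldots,H_f$ $(f\ge2)$ are mutually Type~II weakly unbiased
Hadamard matrices of order $n$ with $\sigma(H_i,H_j)=\{a,b\}$.
Put $g=\gcd(a,b)$, $a_0=a/g$, $b_0=b/g$, $D=b_0^2-a_0^2$ and
$\tau=a^2+b^2-a^2b^2/n$. Then the following hold.
\begin{enumerate}[\rm (i)]
\item $f\le\binom n2+1$.
\item If $D$ does not divide $n$, then $f\le n/2$.
\item If $a_0$ and $b_0$ are both odd, then $f\le n+1$.
\item If $\tau<3n-2$, then $f\le(n^2-\tau)/(3n-2-\tau)$.
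\end{enumerate}
\end{theorem}
\begin{proof}
Let $x,y$ range over the $fn$ rows, and put $z_{xy}=\ip xy/g$ and $m=n/g$.
Let $x$ be a row of $H_1$. Summing $z_{xy}^2$ over the rows $y$ of $H_2$ shows
that $m$ is an integer and
\begin{equation}\label{eq:cong}
m^2\equiv na_0^2\pmod D .
\end{equation}
Note that $D\ge3$ and $\gcd(a_0,D)=1$.
Since $\ip xy^2=n+2\sum_{i<j}x_ix_jy_iy_j$, the integer matrix
$N=(z_{xy}^2-a_0^2)$ has rank at most $\binom n2+1$.
Its entries are $0$ or $D$ when $x$ and $y$ come from different matrices.

(ii) Choose a prime power $p^e$ which divides $D$ but not $n$.
By~\eqref{eq:cong}, it does not divide $m^2$.
Let $N'$ be the principal submatrix of $N$ given by $n-1$ rows of each $H_i$.
Its diagonal blocks are $T=m^2I-a_0^2J$, where $J$ is the all-one matrix, and
\[
T^{-1}=\frac1{m^2}\Big(I+\frac{a_0^2}{m^2-(n-1)a_0^2}J\Big).
\]
By~\eqref{eq:cong}, $m^2-(n-1)a_0^2$ is prime to $p$.
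Hence, $(I_f\otimes T^{-1})N'$ is $p$-integral and congruent to the identity
matrix modulo $p$. So $N'$ is nonsingular and $f(n-1)\le\binom n2+1$.
Since $4$ divides $n$, this gives $f\le n/2$.

(i) By (ii), we may assume that $D$ divides $n$, and hence $m^2$.
The principal submatrix of $N$ given by one row of each $H_i$ is congruent to
$-a_0^2I_f$ modulo $D$. Thus, it is nonsingular.

(iii) Here $8$ divides $D$, so $m$ is even by~\eqref{eq:cong}.
Take one row of each $H_i$. The resulting integer matrix $(z_{xy})$ has rank at
most $n$. It is congruent modulo $2$ to $J-I_f$, whose rank over $\FF_2$ is at
least $f-1$.

(iv) Write $x_S=\prod_{i\in S}x_i$. With $t=\ip xy$, we have
\[
24\sum_{|S|=4}x_Sy_S=t^4-(6n-8)t^2+3n(n-2),
\]
and the sum of the left side over all $x,y$ is nonnegative. Fix $x$.
The sum of $t^2$ over the rows $y$ of any $H_j$ is $n^2$.
The sum of $t^4$ is $n^4$ for the matrix containing $x$.
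For each other matrix it is $\tau n^2$, since $t^4=(a^2+b^2)t^2-a^2b^2$.
Therefore, $n^2-\tau-f(3n-2-\tau)\ge0$.
\end{proof}

If $n$ is a power of $2$, then (ii) or (iii) applies, so that $f\le n+1$ for all
$a,b$. If $b\le3a$, then $\tau\le n(a^2+b^2)^2/(4a^2b^2)\le\frac{25}9n$, and
(iv) gives $f=O(n)$. Table~\ref{tab:II} compares Theorem~\ref{thm:II} with the
upper bounds in~\cite[Table~16]{AHS} for orders up to $48$.

\begin{table}[htb]
\caption{Upper bounds for Type~II weakly unbiased Hadamard matrices}
\label{tab:II}
\begin{center}
{\footnotesize
\begin{tabular}{c|c|c|c|c}
\noalign{\hrule height0.8pt}
$n$ & $(a,b)$ & \cite{AHS} & Theorem~\ref{thm:II} & Part\\
\hline
24 & $(4,8)$  & 42    & 16 & (iv)\\
\hline
32 & $(4,12)$ & 264   & 33 & (iii)\\
\hline
36 & $(4,8)$  & 72    & 22 & (iv)\\
   & $(4,16)$ & 10671 & 18 & (ii)\\
\hline
40 & $(4,8)$  & 84    & 20 & (ii)\\
   & $(4,16)$ & 16698 & 20 & (ii)\\
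\hline
48 & $(4,8)$  & 112   & 26 & (iv)\\
   & $(4,12)$ & 194   & 49 & (iii)\\
   & $(4,20)$ & 36034 & 49 & (iii)\\
   & $(4,28)$ & 36034 & 49 & (iii)\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

\end{document}
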